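\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\Cb}{\bar{C}}
\newcommand{\PG}{\mathcal{P}_G}
\newcommand{\SG}{\mathbb{S}_G}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Reflected Equations Driven by $G$-Brownian Motion:\\ Osgood's Condition on the Boundary\\ is Necessary and Sufficient}
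\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove existence and uniqueness for stochastic differential equations driven by $G$-Brownian motion and reflected in a random moving subset of $\R^n$, under one-sided Osgood conditions on the coefficients and on the boundary. In dimension one, the Yamada--Watanabe condition on the diffusion coefficient suffices. Moreover, the condition on the boundary is optimal. If two non-proportional covariance matrices are admissible, then reflected $G$-Brownian motion exists in all $C^{1,\rho}$ domains if and only if $\int_{0+}dr/\rho(r)=\infty$. In particular, it can fail to exist in a planar domain which is $C^{1,\alpha}$ for every $\alpha<1$.
\end{abstract}

\section{Introduction}

Reflected diffusions go back to Skorokhod \cite{Sk}, who treated the half-line. Tanaka \cite{T} constructed them in convex domains, and Lions and Sznitman \cite{LS} and Saisho \cite{Sa} in non-convex ones. Saisho's hypotheses have become standard: a uniform exterior sphere condition (A), and a condition (B) which confines nearby normals to a common cone. Non-Lipschitz coefficients are treated in \cite{HMY}, and moving sets with exterior spheres in \cite{BV,GKV}. For Brownian motion itself, much less than an exterior sphere is needed. Pathwise uniqueness holds in planar domains with Lipschitz constant less than one \cite{BBC,BB1}, and in $C^{1,\alpha}$ domains of dimension at least three when $\alpha>1/2$ \cite{BB2}.

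In Peng's theory of $G$-expectation \cite{P}, the covariance of the noise is only known to lie in a set $\Sigma$. A solution must serve a whole non-dominated family of measures, and it must be quasi-continuous in order to belong to the spaces $M_G^p$ of integrands \cite{DHP}. Lin \cite[Theorem 5.4]{Lin} solved the scalar reflected equation (RGSDE) with Lipschitz coefficients in $M^p_G$, $p>2$, above an obstacle which is a $G$-It\^o process. Luo \cite{Luo} allowed integral-Lipschitz coefficients, which may also depend on the reflection term. Lin and Soumana Hima \cite{LSH} treated bounded Lipschitz coefficients in a fixed domain satisfying (A), (B) and a further condition (C) of Lions--Sznitman type. Recently, Li \cite{Li} solved scalar Lipschitz equations between two uniformly separated obstacles in $S^p_G$, $p\ge2$. Without reflection, the square-root equation was solved by Akhtari and Li \cite{AL}.

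Our purpose is to determine how regular the boundary has to be. We consider
\begin{equation}\label{eq}
\left\{\begin{aligned}
&X_t=x+\int_0^tf_s(X_s)ds+\sum_{i,j}\int_0^th^{ij}_s(X_s)d\langle B^i,B^j\rangle_s+\int_0^tg_s(X_s)dB_s+K_t;\\
&X_t\in D_t,\qquad dK_t\text{ is an inward normal to }D_t\text{ at }X_t,\qquad 0\le t\le T,\ q.s.,
\end{aligned}\right.
\end{equation}
where $D_t\subset\R^n$ is a random closed set moving continuously. We replace the exterior sphere by a one-sided $C^{1,\rho}$ condition, where the modulus $\rho$ satisfies Osgood's condition
\begin{equation}\label{osg}
\int_0^1\frac{dr}{\rho(r)}=\infty.
\end{equation}
Theorem \ref{main} gives existence and uniqueness under a local one-sided condition on the coefficients with the same modulus. It covers the equations of \cite{Lin,LSH,Li}, and condition (C) is not needed. For $n=1$, the coefficient $g$ may be $\frac12$-H\"older, and two obstacles need not be uniformly separated.

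The classical results suggest that (\ref{osg}) should be far from necessary when the noise is non-degenerate. We prove that it is necessary, even for $X=x+B+K$. Suppose that $\Sigma$ contains two non-proportional matrices, however close, and that (\ref{osg}) fails. Theorem \ref{iff} gives a $C^{1,\rho}$ domain in which reflected $G$-Brownian motion does not exist from any starting point. If quasi-continuity is dropped, as in the approach of Soner et al.\ \cite{STZ}, then solutions exist in this domain but are not unique. We do not determine the threshold for reflected $G$-Brownian motion when $\Sigma$ lies in a half-line, a case which includes classical Brownian motion.

In the counterexample the boundary oscillates at a lacunary sequence of frequencies. We measure the distance between two solutions by a harmonic function on which the reflection has no effect. The covariance is then chosen, as a function of the two positions, to give this distance a positive drift. The local time needed to pass from distance $0+$ to a fixed distance is controlled by a series which converges when (\ref{osg}) fails. The plan of separating nearby solutions goes back to Barlow \cite{Ba}, and the ordering of planar solutions that we use comes from \cite{BBC,BB1}. Accumulating a small bias over many scales is familiar from the singular elliptic measures of \cite{CFK}. The sufficiency proof adapts classical tools: Moreau's catching-up scheme \cite{M}, the variation estimates of \cite{T,Sa}, and the functions of Yamada and Watanabe \cite{YW}.

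Section 2 fixes the framework, and Section 3 treats the deterministic Skorokhod problem. Section 4 is devoted to reflected $G$-Brownian motion. Section 5 solves (\ref{eq}) and ends with a comparison principle.

\section{$G$-Brownian motion, capacity and quasi-continuity}

\subsection{$G$-Brownian motion and $G$-capacity}
Let $\Omega=C_0([0,T];\R^d)$, with canonical process $B$, and let $\Omega_t$ be the space of paths on $[0,t]$. We write $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. Fix a non-empty compact convex set $\Sigma$ of non-negative definite matrices, and put $G(M)=\frac12\max_{a\in\Sigma}\tr(aM)$. Let $\PG$ be the set of laws under which $B$ is a martingale with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Sigma$. This set is weakly compact, and $\Eb=\sup_{P\in\PG}E^P$ extends the $G$-expectation \cite{DHP,DNS}. The capacity is $\Cb=\sup_{P\in\PG}P$, and ``q.s.'' means outside a set of capacity zero. A family of variables $\xi\ge0$ is \emph{uniformly integrable} (u.i.) if $\Eb[\xi\one_{\xi>R}]\to0$ uniformly as $R\to\infty$.

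The space $L^p_G(\Omega_t)$ is the completion of $C_b(\Omega_t)$ under $\Eb[|\cdot|^p]^{1/p}$. We shall use the monotone convergence theorem \cite[Theorem 31]{DHP}:
\begin{equation}\label{mct}
\xi_j\in L^1_G(\Omega_T),\quad \xi_j\downarrow0\ q.s.\quad\Longrightarrow\quad\Eb[\xi_j]\downarrow0 .
\end{equation}
The space $M^p_G$ is the completion of the step processes $\sum\xi_j\one_{[t_j,t_{j+1})}$, $\xi_j\in C_b(\Omega_{t_j})$, under $\Eb[\int_0^T|\cdot|^pdt]^{1/p}$. By approximation, if $\eta\in M^p_G$, then $\int_0^T|\eta|^pdt$ is u.i.\ and $\Eb\int_0^T|\eta|^p\one_{|\eta|>R}\,dt\to0$. The $G$-integrals coincide with the classical ones under each $P\in\PG$.

\subsection{Quasi-continuous processes}
\begin{definition}
A map from $\Omega$ to a metric space is \emph{$t$-quasi-continuous} ($t$-q.c.) if, outside Borel sets of arbitrarily small capacity, it is uniformly continuous for $\|\cdot\|_t$. We say q.c.\ when $t=T$. A process with q.s.\ continuous paths is \emph{regular} if, for every $t$, its path on $[0,t]$ is $t$-q.c.\ for the uniform distance. We denote by $\SG^p$ the space of regular vector valued processes $X$ such that $\|X\|_T^p$ is u.i.
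\end{definition}

\begin{lemma}\label{qc}
\begin{enumerate}
\item[(1)] The paths of a regular process are equicontinuous outside sets of arbitrarily small capacity.
\item[(2)] A limit in capacity of $t$-q.c.\ maps is $t$-q.c. A real variable $\xi$ is in $L^p_G(\Omega_t)$ if and only if it is $t$-q.c.\ and $|\xi|^p$ is u.i.
\item[(3)] For $p\ge2$, $\SG^p$ is complete under $\Eb[\|\cdot\|_T^p]^{1/p}$ and is contained in $M^p_G$. It contains the $G$-It\^o processes with coefficients in $M^p_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
By tightness, the set of uniform continuity may be taken relatively compact. Its image is then totally bounded, which gives (1). A sequence converging in capacity has a subsequence converging uniformly outside sets of small capacity. Also, a bounded uniformly continuous function on a subset of $\Omega_t$ extends to an element of $C_b(\Omega_t)$. These facts and truncation give (2) and completeness. By (1) and (2), the step approximations of $X\in\SG^p$ lie in $M^p_G$ and converge under $\Eb[\|\cdot\|^p_T]^{1/p}$.

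The integrals of a step process against $dt$ and $dB$ are continuous non-anticipative functionals of $\omega$. Completeness and the BDG inequality then handle integrands in $M^p_G$. Hence $\langle B^i,B^j\rangle=B^iB^j-\int B^idB^j-\int B^jdB^i$ is regular, and the same argument applies to integrals against it.
\end{proof}

By completeness, $\SG^p$ contains the space $S^p_G$ used in \cite{Li}. The proof also shows that $\SG^p\subset M^p_G$ remains true for the stronger norm $(\int_0^T\Eb|\cdot|^pdt)^{1/p}$ used in \cite{Lin}.

\section{The Skorokhod problem in a moving set}

\subsection{The class of sets}
A \emph{modulus} is a continuous, concave, non-decreasing function $\rho$ on $[0,\infty)$ which vanishes exactly at $0$. For a closed set $D\subset\R^n$ and $x\in D$, the cone of inward normals is
\[
N_D(x)=\{v:\ \langle v,x-y\rangle\le o(|x-y|)\text{ as }y\to x,\ y\in D\}.
\]
It is $\{0\}$ at interior points. It contains $x-z$ whenever $x$ is a point of $D$ nearest to $z$.

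\begin{definition}
For $\Lambda\ge1$, let $\DD_\Lambda(\rho)$ be the class of non-empty closed sets $D$ such that:
\begin{enumerate}
\item[(D1)] $\langle v,x-y\rangle\le\Lambda|v|\,|x-y|\,\rho(|x-y|)$ for all $x,y\in D$ and $v\in N_D(x)$;
\item[(D2)] for each $x\in D$ there is a unit vector $e$ with $\langle e,v\rangle\ge|v|/\Lambda$ whenever $y\in D$, $|y-x|\le1/\Lambda$ and $v\in N_D(y)$.
\end{enumerate}
These classes increase with $\Lambda$, and we write $\DD(\rho)$ for their union.
\end{definition}

\begin{remark}
By a \emph{$C^{1,\rho}$ domain} we mean the epigraph of a function whose gradient is bounded and has modulus of continuity $C\rho$, or a compact set which is locally of this form. These belong to $\DD(\rho)$ by the mean value theorem. The closure of a domain satisfying Saisho's (A) and (B) belongs to $\DD(\rho)$ for every $\rho$, because elements of $N_D$ are limits of normals to exterior spheres \cite[6.18]{RW}. For $n=1$, half-lines and intervals longer than $2/\Lambda$ belong to $\DD_\Lambda(\rho)$.
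\end{remark}

Condition (D2) is stable for the Hausdorff distance $d_H$.

\begin{lemma}\label{robust}
There is $r_0=r_0(\Lambda,\rho)>0$ with the following property. Let $D,D'\in\DD_\Lambda(\rho)$ with $d_H(D,D')\le r_0$, and let $x\in D$ and $e$ be as in (D2). Then $\langle e,v\rangle\ge|v|/(4\Lambda)$ whenever $y\in D'$, $|y-x|\le r_0$ and $v\in N_{D'}(y)$.
\end{lemma}
\begin{proof}
Choose $0<s\le1/(3\Lambda)$ with $\rho(2s)\le1/(16\Lambda^2)$, and put $r_0=s/(16\Lambda)$. Let $|v|=1$ and $u=e-v/(2\Lambda)$. Suppose that $\delta(t)=\dist(x+tu,D)$ is positive at some $t\le s$. A nearest point $x'$ satisfies $|x'-x|\le3s$, and $\nu=(x'-x-tu)/\delta(t)\in N_D(x')$. By (D2), the upper right derivative of $\delta$ at $t$ is at most $-\langle u,\nu\rangle<0$. Since $\delta(0)=0$, it follows that $x+su\in D$.

Take $z\in D'$ within $r_0$ of $x+su$. Then $|y-z|\le2s$, and (D1) gives
\[
-s\langle v,u\rangle-2r_0\le\langle v,y-z\rangle\le s/(8\Lambda).
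\]
Thus $\langle v,u\rangle\ge-1/(4\Lambda)$, which is the claim.
\end{proof}

\subsection{Existence and stability}
The \emph{data} consist of a $d_H$-continuous map $D:[0,T]\to\DD_\Lambda(\rho)$ and a continuous path $w$ with $w_0\in D_0$. A pair $(\xi,k)$ of continuous paths \emph{solves the Skorokhod problem for $(D,w)$} if $k_0=0$, $k$ has finite variation $|k|$, and
\[
\xi_t=w_t+k_t\in D_t\ \text{ for all }t,\qquad \frac{dk}{d|k|}(t)\in N_{D_t}(\xi_t)\quad d|k|\text{-a.e.}
\]
Put $\osc_{s,t}=\sup_{s\le u\le t}\big(|w_u-w_s|+d_H(D_u,D_s)\big)$.

\begin{proposition}\label{det}
Let $\rho$ be any modulus.
\begin{enumerate}
\item[(1)] There is $\eta_0=\eta_0(\Lambda,\rho)>0$ such that every solution satisfies $|k|_t-|k|_s\le65\Lambda^2\osc_{s,t}$ whenever $\osc_{s,t}\le\eta_0$.
\item[(2)] A solution exists. If a sequence of data converges uniformly to $(D,w)$, then any corresponding solutions have a subsequence converging uniformly to a solution for $(D,w)$.
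\item[(3)] Under (\ref{osg}) the solution is unique. The map $\Gamma(D,w)=\xi$ is uniformly continuous on every equicontinuous family of data with a common $\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
We also allow right-continuous step data. For these, $\xi$ is constant between jump times, and at a jump time $u$ we take for $\xi_u$ a point of $D_u$ nearest to $\xi_{u-}+w_u-w_{u-}$. The jump of $k=\xi-w$ then belongs to $N_{D_u}(\xi_u)$. Its size is at most $2\osc_{s,t}$ if $s<u\le t$.

(1) Choose $0<r_1\le r_0$ with $\rho(r_1)\le1/(64\Lambda^3)$, and put $\eta_0=r_1/(70\Lambda^2)$. Write $\eta=\osc_{s,t}$ and $V_u=|k|_u-|k|_s$. Suppose that $V_u+\eta\le r_1$. Lemma \ref{robust}, applied at $\xi_s$, gives $V_u\le4\Lambda|k_u-k_s|$. If $y_r\in D_r$ is nearest to $\xi_s$, then $k_r-k_s$ is within $\eta$ of $\xi_r-y_r$. By (D1),
\[
|k_u-k_s|^2\le2\int_{(s,u]}\langle k_r-k_s,dk_r\rangle\le2V_u\big(\eta+\Lambda\rho(r_1)(V_u+\eta)\big).
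\]
Hence $V_u\le32\Lambda^2\eta+(V_u+\eta)/2$, and so $V_u\le65\Lambda^2\eta$. Thus $V$ avoids the interval $(65\Lambda^2\eta,r_1-\eta]$, which is longer than any jump of $V$. This proves (1), also for step data.

(2) Let continuous or step data $(D^j,w^j)$ converge uniformly to $(D,w)$. By (1) and the Arzel\`a--Ascoli argument, a subsequence of $(k^j,|k^j|)$ converges uniformly to a continuous pair $(k,\mu)$. We have $dk=\dot k\,d\mu$ with $|\dot k|\le1$, and $\xi_t=w_t+k_t\in D_t$. Fix $z\in\R^n$ and put $\delta^j_t=\dist(z,D^j_t)$. By (D1),
\[
\langle\xi^j-z,dk^j\rangle\le\big[\delta^j+\Lambda(|\xi^j-z|+\delta^j)\rho(|\xi^j-z|+\delta^j)\big]d|k^j|.
\]
This inequality passes to the limit. We apply it to all rational $z$ and then use continuity in $z$. For $\mu$-a.e.\ $t$ we obtain $\langle\xi_t-z,\dot k_t\rangle\le\Lambda|\xi_t-z|\rho(|\xi_t-z|)$ for all $z\in D_t$. Thus $\dot k_t\in N_{D_t}(\xi_t)$. Step approximations of $(D,w)$ give existence.

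(3) Take two solutions whose data satisfy $|w-w'|+d_H(D,D')\le\eta$. Put
\begin{equation}\label{kappa}
\kappa(r)=\sqrt r\,\rho(\sqrt r),
\end{equation}
so that $\int_{0+}dr/\kappa(r)=\infty$. Let $A=|k|+|k'|$ and $y=(|k-k'|+\eta)^2$. Estimating $|k-k'|^2$ by (D1) as in (1), we get
\[
y_t\le2\eta^2+4\eta A_T+4\Lambda\int_0^t\kappa(y_s)dA_s.
\]
By (1), $A_T$ is bounded on an equicontinuous family. Bihari's inequality shows that $\|y\|_T\to0$ uniformly as $\eta\to0$.
\end{proof}

\section{Reflected $G$-Brownian motion}

In this section $n=d$, the set $D$ is fixed, and we consider
\begin{equation}\label{rbm}
X_t=x+B_t+K_t,\qquad 0\le t\le T,
\end{equation}
where $(X,K)$ is required to solve the Skorokhod problem for $(D,x+B)$ q.s. We call a solution \emph{adapted} if each $X_t$ is q.s.\ equal to a Borel function of $\omega|_{[0,t]}$.

\begin{theorem}\label{iff}
Suppose that $\Sigma$ contains two linearly independent matrices. For a modulus $\rho$, the following are equivalent:
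\begin{enumerate}
\item[(a)] $\int_0^1dr/\rho(r)=\infty$;
\item[(b)] for all $D\in\DD(\rho)$ and $x\in D$, equation (\ref{rbm}) has a solution with $X\in M^1_G$;
\item[(c)] for all $D\in\DD(\rho)$ and $x\in D$, any two adapted solutions of (\ref{rbm}) coincide q.s.
\end{enumerate}
If (a) fails, then (b) and (c) fail at every starting point of a domain $D=\{x_2\ge\varphi(x_1)\}$, in suitable orthonormal coordinates, where $\varphi$ is periodic and $|\varphi'(s)-\varphi'(s')|\le\rho(|s-s'|)$.
\end{theorem}

Under (a), statement (c) follows from Proposition \ref{det}. Statement (b) is a special case of Theorem \ref{main}, whose proof does not use this section. For the rest of the section we assume that (a) fails.

\subsection{Construction of the domain}
Let $A_1,A_2\in\Sigma$ be linearly independent. Put $A=(A_1+A_2)/2$ and $A'=(A_1-A_2)/4$. For $|\alpha|\le1$,
\[
A+\alpha A'\in\Sigma,\qquad \tfrac12A\le A+\alpha A'\le\tfrac32A .
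\]
The quotient $\langle A'y,y\rangle/\langle Ay,y\rangle$ is non-constant on some plane in the range of $A$, since otherwise $A'$ would be a multiple of $A$. Choose orthonormal coordinates in which this is the $(x_1,x_2)$-plane and $A_{12}=0$. Set
\[
\mathcal Ly=\frac{y_1}{\sqrt{A_{11}}}+\frac{iy_2}{\sqrt{A_{22}}},\qquad\lambda=\frac{A_{22}}{A_{11}},\qquad
c=\frac{A'_{11}}{A_{11}}-\frac{A'_{22}}{A_{22}}+\frac{2iA'_{12}}{\sqrt{A_{11}A_{22}}}\ne0.
\]
Let $\zeta$ be the image under $\mathcal L$ of a martingale with covariance density $A+\alpha_tA'$. Then $\zeta$ has covariance density between $\frac12I$ and $\frac32I$, and its complex bilinear bracket is
\begin{equation}\label{br}
d\langle\zeta,\zeta\rangle_t=c\,\alpha_t\,dt .
\end{equation}

The function $\rho(r)/r$ is non-increasing, and it is unbounded because (a) fails. For $m\ge1$, let $r_m$ be the largest $r\in(0,1]$ with $\rho(r)\ge2^mr$. Then
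\[
\sum_m2^{-m}\log\frac1{r_m}=\int_0^1\sum_{m:\,2^m>\rho(r)/r}2^{-m}\,\frac{dr}r\le2\int_0^1\frac{dr}{\rho(r)}<\infty.
\]
Hence the integers $N_m=2^{5m^2}\lceil1/r_m\rceil$ satisfy $N_{m+1}\ge2^{10m}N_m$ and
\begin{equation}\label{sum}
\sum_m\big(2^{-m}\log N_{m+1}+N_m^{-1/4}\big)<\infty .
\end{equation}
On the closed upper half-plane $\overline{\mathbb H}$ define
\[
F(w)=\eps\sum_{m\ge1}\frac{2^m}{N_m}e^{iN_mw}.
\]
Here $\eps>0$ is a small constant, fixed at the end of this subsection. With $r=|w-w'|$,
\begin{equation}\label{Fmod}
|F(w)-F(w')|\le\eps\sum_m2^m\min(r,2/N_m)\le O(\eps)\min\{r^{3/4},\rho(r)\}.
\end{equation}
The bound by $r^{3/4}$ follows from $\sum2^mN_m^{-1/4}<\infty$. If $N_{m+1}^{-1}<r\le N_m^{-1}$, the sum in (\ref{Fmod}) is at most $10\cdot2^mr\le10\rho(r)$. If $r>N_1^{-1}$, it is at most $8/N_1\le4\rho(r)$. Next, the growth of $N_m$ implies that a single term dominates the series for $F''$: as $m\to\infty$,
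\begin{equation}\label{F2}
F''(w)=-\eps2^mN_me^{iN_mw}(1+o(1))\quad\text{uniformly for }\tfrac12\le N_m\Im w\le4.
\end{equation}
Indeed, the remaining terms, divided by $\eps2^mN_m$, sum in absolute value to at most
\[
N_{m-1}/N_m+\sum_{j>m}2^{j-m}(N_j/N_m)e^{-N_j/(2N_m)}\longrightarrow0.
\]

On $\R$ put $\theta=-\arctan(\lambda^{-1}\tan\Im F)$. This function is odd and $2\pi$-periodic, with $C^{3/4}$ norm $O(\eps)$. By Privalov's theorem, conjugation is bounded on periodic $C^{3/4}$ functions \cite[Ch.~III, \S13]{Z}. So there is a holomorphic function $\Theta(w)=\sum_{j\ge1}\theta_je^{ijw}$, with $C^{3/4}(\overline{\mathbb H})$ norm $O(\eps)$, such that $\Im\Theta=\theta$ on $\R$.

Let $\Phi(w)=\int_0^we^{\Theta}$. The function $\Phi(w)-w$ is bounded and $2\pi$-periodic, with Lipschitz constant $O(\eps)$. Therefore $\Phi$ is a bi-Lipschitz map of $\overline{\mathbb H}$ onto an epigraph
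\[
\mathcal O=\{z:\ \Im z\ge\phi(\Re z)\},\qquad\phi\text{ periodic},\qquad\phi'(\Re\Phi(s))=\tan\theta(s).
\]
We define $D=\mathcal L^{-1}(\mathcal O)$, that is, $\varphi(s)=\sqrt{A_{22}}\,\phi(s/\sqrt{A_{11}})$. By (\ref{Fmod}) and the concavity of $\rho$, the derivative $\varphi'$ has modulus $\rho$ when $\eps$ is small.

The map $\mathcal L$ sends the inward normal of $D$ to a positive multiple of $\gamma(z)=i-\lambda\phi'(\Re z)$. So the image of a solution of the Skorokhod problem in $D$ satisfies
\begin{equation}\label{zeq}
z_t=z_0+\zeta_t+\int_0^t\gamma(z_s)d\ell_s\in\mathcal O,
\end{equation}
where $\ell$ is continuous, starts from $0$, and increases only when $z\in\partial\mathcal O$. Let $\eta=O(\eps)$, $0<\eta\le1/10$, be a bound for both $|\phi'|$ and $\lambda|\phi'|$. Put $\mathcal C=\{z:|\Im z|\le4\eta\Re z\}$.

Let $\Psi=\Phi^{-1}$ and $v=\Im\Psi$. Up to a factor $2$, $v$ equals both the distance to $\partial\mathcal O$ and the height above it. Let $H$ be a primitive of $e^{F\circ\Psi}$ on $\mathcal O$, and define
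\[
U(z,z')=\Re\big(H(z)-H(z')\big),\qquad Q(z,z')=\tfrac12\Re\big[c\big(H''(z)-H''(z')\big)\big],
\]
with $Q=0$ unless both points are interior. Finally, let
\[
R_m=\{w:\ 1<N_m\Im w<3,\ |\cos(N_m\Re w+\arg c)|>\tfrac12\}.
\]

\begin{lemma}\label{H}
If $\eps$ is small enough, there are constants $C,c_1,m_1>0$ such that, for $z,z'\in\mathcal O$:
\begin{enumerate}
\item[(1)] $\Re(H'\gamma)=0$ on $\partial\mathcal O$;
\item[(2)] $|H''|+|\Psi''|\le Cv^{-1/4}$ and $|H'(z)-H'(z')|\le C|z-z'|\big(v(z)^{-1/4}+v(z')^{-1/4}\big)$ in the interior;
\item[(3)] if $z-z'\in\mathcal C$, then $\frac12|z-z'|\le U(z,z')\le2\Re(z-z')$;
\item[(4)] if $z-z'\in\mathcal C$, $m\ge m_1$, $\Psi(z)\in R_m$ and $U(z,z')\le N_m^{-2}$, then $|Q(z,z')|\ge c_12^mN_mU(z,z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $\Phi(s)$ we have $\gamma=i+\tan\Im F(s)=ie^{-i\Im F(s)}/\cos\Im F(s)$. So $H'\gamma$ is purely imaginary, which is (1).

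The functions $F$, $H'$ and $\Psi'=e^{-\Theta\circ\Psi}$ are $\frac34$-H\"older. Cauchy's estimate gives the first bound in (2), and also $|F'(w)|\le C(\Im w)^{-1/4}$. Integrating $(e^F)'$ along the segment from $\Psi(z')$ to $\Psi(z)$ gives the second bound.

Both $\Phi'$ and $(H\circ\Phi)'=e^{F+\Theta}$ are $1+O(\eps)$. Hence $H(z)-H(z')=(1+O(\eps))(z-z')$. On $\mathcal C$ we also have $z-z'=(1+O(\eps))\Re(z-z')$, and (3) follows.

In (4), $|z-z'|\le2N_m^{-2}$. For large $m$ the segment $[z',z]$ is therefore interior, and $N_m\Psi=N_m\Psi(z)+o(1)$ on it. With $F$ and its derivatives evaluated at $\Psi$,
\[
H'''=e^F\big(F''\Psi'^2+F'^2\Psi'^2+F'\Psi''\big).
\]
The last two terms are $O(N_m^{1/2})$ on the segment. By (\ref{F2}),
\[
c\big(H''(z)-H''(z')\big)=-\eps|c|\,2^mN_m\,e^{i(N_m\Psi(z)+\arg c)}\,U(z,z')\,\big(1+O(\eps)+o(1)\big).
\]
The exponential has modulus at least $e^{-3}$, and the absolute value of its real part exceeds half its modulus. This proves (4).
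\end{proof}

We fix $\eps$ so small that, in addition, $\frac12\le|\Psi'|^2\le2$ and $\Im(\Psi'(z)\gamma(z'))\ge\frac12$ for all $z,z'$. We also fix $x\in D$ and put $z_0=\mathcal Lx$. From now on, constants may depend on $A,A',D,x$ and $T$. They do not depend on the solution under consideration.

\subsection{Estimates near the boundary}
\begin{lemma}\label{cone}
Let $z,\tilde z$ solve (\ref{zeq}) with driving paths that have the same increments on some interval. Put $\Delta=z-\tilde z$. Then $(|\Im\Delta|-4\eta|\Re\Delta|)^+$ is non-increasing on that interval.
\end{lemma}
\begin{proof}
While $\Im\Delta>4\eta|\Re\Delta|$, the point $z$ is interior, because $\tilde z\in\mathcal O$ and $|\phi'|\le\eta$. Thus $d\Delta=-\gamma(\tilde z)d\tilde\ell$, and $d(\Im\Delta-4\eta|\Re\Delta|)\le-(1-4\eta^2)d\tilde\ell\le0$. The other case is symmetric.
\end{proof}

The next lemma shows that local time cannot grow unless $\Psi(z)$ spends time in $R_m$.

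\begin{lemma}\label{occ}
On a filtered probability space, let $\zeta$ be a continuous martingale starting from $0$, with covariance density between $\frac12I$ and $\frac32I$. Let $z$ be an adapted solution of (\ref{zeq}). Then
\begin{equation}\label{occ1}
E\int_0^Tv(z_t)^{-1/2}dt\le C,
\end{equation}
and It\^o's formula holds for $H(z)$ and $\Psi(z)$. For all $m$ and all stopping times $\sigma\le\tau\le T$,
\begin{equation}\label{occ2}
E[\ell_\tau-\ell_\sigma]\le CN_m\,E\int_\sigma^\tau\one_{R_m}(\Psi(z_t))dt+CN_m^{-1/4}.
\end{equation}
\end{lemma}
\begin{proof}
Going back to the last visit to the boundary, we see that $\Im z_t\le C+2\|\zeta\|_T$. For $0<r\le1$, the process $y_t=v(z_t+ir)$ is therefore positive and at most $C(1+\|\zeta\|_T)$. Its bracket has density at least $1/4$, its $dt$-drift is at most $Cy^{-1/4}$ in absolute value, and its $d\ell$-term is non-negative. It\^o's formula for $y^{3/2}$ gives
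\[
\frac3{32}E\int_0^Ty_t^{-1/2}dt\le Ey_T^{3/2}+CE\int_0^Ty_t^{1/4}dt\le C.
\]
Fatou's lemma yields (\ref{occ1}). In particular, $z$ spends zero time on the boundary. By Lemma \ref{H}(2) and dominated convergence, we may let $r\to0$ in It\^o's formula for $H(z+ir)$ and $\Psi(z+ir)$.

For (\ref{occ2}) we construct a barrier in the variables $(s,y)\in\R\times[0,\infty)$. Let $\psi$ be a convex $C^2$ function with $\psi'=-1$ on $[0,\frac32]$ and $\psi=0$ on $[\frac52,\infty)$. Put $q(y)=(1-(y-2)^2)^+$ and $J=(q(y)e^{\cos s})^\mu$, where $\mu\ge3$. Where $q>0$ and $|\cos s|\le\frac12$, the function $j=\cos s+\log q$ satisfies
\[
|\nabla j|^2\ge\frac34\,\frac{q^2+q'^2}{q^2}\ge\frac3{4q^2},\qquad|\nabla^2j|\le\frac C{q^2}.
\]
At such points, for $\mu$ large and every matrix $\frac14I\le a\le4I$,
\[
\tr(a\nabla^2J)\ge J\big(\tfrac3{16}\mu^2-C\mu\big)q^{-2}\ge J.
\]
The function $J$ is bounded below for $\frac32\le y\le\frac52$. So, for large $C_1$, the function $\chi=\psi(y)-C_1J$ satisfies
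\[
\tr(a\nabla^2\chi)\le C\,\one_{\{1<y<3,\ |\cos s|>1/2\}}.
\]
Moreover $\chi\in C^2_b$, $\chi=0$ for $y\ge3$, and $\nabla\chi=(0,-1)$ at $y=0$.

The semimartingale $w=\Psi(z)$ has covariance density between $\frac14I$ and $4I$, and $dt$-drift bounded by $Cv(z)^{-1/4}$. The imaginary part of its boundary term is at least $\frac12d\ell$. Applying It\^o's formula to $N_m^{-1}\chi(N_mw+\arg c)$, we obtain
\[
\tfrac12E[\ell_\tau-\ell_\sigma]\le\frac C{N_m}+CN_mE\int_\sigma^\tau\one_{R_m}(w_t)dt+CE\int_0^Tv(z_t)^{-1/4}\one_{v(z_t)\le3/N_m}dt .
\]
By (\ref{occ1}), the last term is at most $CN_m^{-1/4}$.
\end{proof}

\subsection{Separation of nearby solutions}
\begin{proposition}\label{sep}
There is $\delta>0$ with the following property. For every adapted solution $X$ of (\ref{rbm}) and every small $t_0>0$, there are processes $\mathbf B,\tilde{\mathbf B}$ on one probability space, both with law in $\PG$, such that with probability at least $\delta$,
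\[
\|\mathbf B-\tilde{\mathbf B}\|_T\le C\sqrt{t_0}\qquad\text{and}\qquad X^1_T(\mathbf B)-X^1_T(\tilde{\mathbf B})\ge\delta.
\]
Consequently, the first coordinate $X^1_T$ is not q.c.
\end{proposition}
\begin{proof}
The last assertion follows from the first: discard a set of capacity less than $\delta/2$ and let $t_0\to0$. We assume $t_0<\min(1/4,T/2)$. No constant below depends on $t_0$.

\medskip\noindent\emph{Step 1: the coupling.} Let $W$ be a standard Brownian motion in $\R^d$. The vectors $u_j=A^{1/2}e_j/\sqrt{A_{jj}}$, $j=1,2$, are orthonormal. On $[0,t_0]$ put
\[
\mathbf B=A^{1/2}W,\qquad\tilde{\mathbf B}=A^{1/2}\big(W-2\langle u_1,W\rangle u_1\big).
\]
On this interval $\zeta=\mathcal L\mathbf B$ is a planar Brownian motion and $\mathcal L\tilde{\mathbf B}=-\bar\zeta$. Divide $[t_0,T]$ into intervals $[t_j,t_{j+1})$ of length $h$. On each of them put
\[
d\mathbf B_t=d\tilde{\mathbf B}_t=(A+\alpha_tA')^{1/2}dW_t,\qquad\alpha_t=\sgn Q(z_{t_j},\tilde z_{t_j}),
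\]
where $z=\mathcal LX(\mathbf B)$ and $\tilde z=\mathcal LX(\tilde{\mathbf B})$. This recursion is well defined if we use for $X_{t_j}$ its version which is a Borel function of $\omega|_{[0,t_j]}$. Both laws belong to $\PG$. Hence $z$ and $\tilde z$ are adapted solutions of (\ref{zeq}), and Lemma \ref{occ} applies to both.

Write $U_t=U(z_t,\tilde z_t)$ and $Q_t=Q(z_t,\tilde z_t)$. We claim that $h$ can be chosen so that
\begin{equation}\label{defect}
E\int_{t_0}^T(|Q_t|-\alpha_tQ_t)dt\le t_0 .
\end{equation}
The integrand is non-negative and at most $2\min(|Q_t|,|Q_t-Q_{t_j}|)$. By (\ref{occ1}), $E\int Q_t^2dt\le C$. Given $r>4h^{1/4}$, call $(t,\omega)$ good if $v(z_t)\wedge v(\tilde z_t)\ge r$ and $\zeta$ oscillates by at most $h^{1/4}$ on $[t_j,t]$. By (\ref{occ1}) and Doob's inequality, the other points have $dt\otimes P$-measure at most $C(r^{1/2}+h^{1/2})$. At a good point, neither solution has touched the boundary during $[t_j,t]$, as one sees by considering the last visit. Since $H'''$ is bounded away from the boundary, $|Q_t-Q_{t_j}|\le C_rh^{1/4}$ there. By the Cauchy--Schwarz inequality, the left side of (\ref{defect}) is at most $Cr^{1/4}+C_rh^{1/4}$. This proves the claim.

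\medskip\noindent\emph{Step 2: the initial gap.} By scaling, the event
\[
\mathcal E=\{\|\Im\zeta\|_{t_0}\le\eta\sqrt{t_0},\ \ \|\Re\zeta\|_{t_0}\le2\sqrt{t_0},\ \ \Re\zeta_{t_0}\ge\sqrt{t_0}\}
\]
has a positive probability independent of $t_0$. On it, $\|\mathbf B-\tilde{\mathbf B}\|_T\le C\sqrt{t_0}$. Taking the imaginary part of (\ref{zeq}) at the last visit to the boundary before $t_0$, we find on $\mathcal E$ that
\[
\ell_{t_0}\le\eta\sqrt{t_0}+\eta\big(2\sqrt{t_0}+\eta\ell_{t_0}\big).
\]
Thus $\ell_{t_0}\le4\eta\sqrt{t_0}$, and the same holds for $\tilde\ell$. With $\Delta=z-\tilde z$, it follows that $|\Im\Delta_{t_0}|\le4\eta\sqrt{t_0}$ and $\Re\Delta_{t_0}\ge(2-8\eta^2)\sqrt{t_0}\ge\sqrt{t_0}$. So $\Delta_{t_0}\in\mathcal C$ and $U_{t_0}\ge\frac12\sqrt{t_0}$ on $\mathcal E$.

As $\phi$ is bounded, on $\mathcal E$ we have $\ell_T-\ell_{t_0}\ge-C-\Im(\zeta_t-\zeta_{t_0})$ for all $t\in[t_0,T]$. The bracket of $\Im\zeta$ grows by at least $T/4$ on this interval. The Dambis--Dubins--Schwarz theorem therefore gives a constant $q_0>0$ with
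\begin{equation}\label{q0}
P\big(\mathcal E\cap\{\ell_T-\ell_{t_0}\ge1\}\big)\ge3q_0 .
\end{equation}

\medskip\noindent\emph{Step 3: the gap is almost increasing.} Put $\sigma=T\wedge\inf\{t\ge t_0:U_t\le t_0\}$ on $\mathcal E$, and $\sigma=t_0$ elsewhere. On $\mathcal E$, Lemma \ref{cone} shows that $\Delta_t\in\mathcal C$ for $t\in[t_0,\sigma]$. By Lemma \ref{H}(1), It\^o's formula for $U$ has no boundary term. So (\ref{br}) gives, after time $t_0$,
\[
dU_t=\Re\big[(H'(z_t)-H'(\tilde z_t))d\zeta_t\big]+\alpha_tQ_tdt.
\]
Define
\[
M_t=\int_{t_0}^{t\wedge\sigma}\frac{\Re[(H'(z_s)-H'(\tilde z_s))d\zeta_s]}{U_s},\qquad
\mathcal R_t=M_t-\tfrac12\langle M\rangle_t-\int_{t_0}^{t\wedge\sigma}\frac{|Q_s|-\alpha_sQ_s}{U_s}ds.
\]
Then, on $\mathcal E$,
\begin{equation}\label{logU}
\log U_t=\log U_{t_0}+\int_{t_0}^t\frac{|Q_s|}{U_s}ds+\mathcal R_t,\qquad t_0\le t\le\sigma .
\end{equation}
Lemma \ref{H}(2),(3) and (\ref{occ1}) give $E\langle M\rangle_T\le C$. Together with (\ref{defect}), this shows that $\mathcal R^*=\sup_t|\mathcal R_t|$ satisfies $E\mathcal R^*\le C$.

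\medskip\noindent\emph{Step 4: crossing the scales.} Let $\tau_m=\sigma\wedge\inf\{t\ge t_0:U_t\ge N_m^{-2}\}$. These times decrease in $m$, and they equal $t_0$ once $N_m^{-2}\le\frac12\sqrt{t_0}$. If $\tau_{m+1}<\tau_m$, then $U_{\tau_{m+1}}\ge N_{m+1}^{-2}$ and $U\le N_m^{-2}$ on $[\tau_{m+1},\tau_m]$. For $m\ge m_1$, Lemma \ref{H}(4) and (\ref{logU}) yield
\[
c_12^mN_m\int_{\tau_{m+1}}^{\tau_m}\one_{R_m}(\Psi(z_t))dt\le\int_{\tau_{m+1}}^{\tau_m}\frac{|Q_t|}{U_t}dt\le2\log N_{m+1}+2\mathcal R^*.
\]
We insert this into (\ref{occ2}) and sum over $m\ge m_0$, where $m_0\ge m_1$:
\[
E[\ell_{\tau_{m_0}}-\ell_{t_0}]\le C\sum_{m\ge m_0}\big(2^{-m}\log N_{m+1}+N_m^{-1/4}\big).
\]
By (\ref{sum}), we can fix $m_0$, independently of $t_0$, so that the right side is at most $q_0$. We also fix a constant $L$ with $P(\mathcal R^*>L)\le q_0$. By (\ref{q0}), with probability at least $q_0$ the event $\mathcal E$ occurs and
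\[
\ell_{\tau_{m_0}}-\ell_{t_0}<1\le\ell_T-\ell_{t_0},\qquad\mathcal R^*\le L.
\]
On this event, (\ref{logU}) gives $U_t\ge e^{-2L}U_s$ for $t_0\le s\le t\le\sigma$. If $t_0<\frac12e^{-2L}\sqrt{t_0}$, it follows that $\sigma=T$. Since $\tau_{m_0}<T$, we conclude that $U_T\ge e^{-2L}N_{m_0}^{-2}$. Finally, $X^1_T(\mathbf B)-X^1_T(\tilde{\mathbf B})=\sqrt{A_{11}}\Re\Delta_T\ge\frac12\sqrt{A_{11}}\,U_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
It remains to show that (b) and (c) fail for $D$ and $x$.

Suppose that $X\in M^1_G$ is a solution. For $t>0$, the averages $h^{-1}\int_{t-h}^tX_sds$ belong to $L^1_G(\Omega_t)$. They converge to $X_t$ in capacity, by Proposition \ref{det}(1) and tightness. So each $X_t$ is $t$-q.c., and in particular $X$ is adapted. This contradicts Proposition \ref{sep}, so (b) fails.

For each $\omega$, the set of solutions of the Skorokhod problem for $(D,x+\omega)$ is non-empty and compact, by Proposition \ref{det}(2). The reflection affects only the first two coordinates. So, by Lemma \ref{cone}, two solutions coincide at every time at which their first coordinates do. The path that always follows the one with the larger first coordinate is therefore again a solution: its reflection term is $\one_Idk+\one_{I^c}dk'$, where $I$ is the open set on which the first is strictly ahead. Hence the solution $\overline X(\omega)$ which maximizes $\int_0^TX^1_tdt$ has the largest first coordinate at every time. Likewise there is a leftmost solution $\underline X(\omega)$.

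Every solution on $[0,t]$ extends to $[0,T]$, so $\overline X_t$ depends only on $\omega|_{[0,t]}$. By Lemma \ref{cone}, $\overline X$ maximizes both $\Re z_t$ and $4\eta\Re z_t+\Im z_t$. These maxima are upper semicontinuous in $(x,\omega)$, by Proposition \ref{det}(2). So $\overline X$ is adapted and $\overline X^1_T$ is upper semicontinuous. Similarly, $\underline X$ is adapted and $\underline X^1_T$ is lower semicontinuous.

Choose bounded continuous functions $\xi_j\downarrow\arctan\overline X^1_T$ and $\xi_j'\uparrow\arctan\underline X^1_T$. If $\overline X=\underline X$ q.s., then $\Eb[\xi_j-\xi'_j]\to0$ by (\ref{mct}), so $\arctan\overline X_T^1$ is q.c. As $\overline X^1_T$ is bounded on compact subsets of $\Omega$, it is q.c.\ too. This contradicts Proposition \ref{sep}, so (c) fails.
\end{proof}

\begin{remark}
Non-existence also occurs in a bounded domain. Take a ball around $x$ so large that, outside a set of capacity $\delta/4$, no solution in $D$ leaves it before time $T$. Let $D'$ be a bounded $C^{1,\rho}$ domain which agrees with $D$ near this ball. An adapted solution in $D'$, continued after its exit from the ball by the rightmost solution in $D$, is an adapted solution in $D$. So the separation in Proposition \ref{sep} holds in $D'$ with probability at least $\delta/2$, and there is no solution in $M^1_G$ starting from $x$.
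\end{remark}

\begin{remark}
Taking $\rho(r)=r\log^2(1/r)$ near $0$ gives a domain which is $C^{1,\alpha}$ for all $\alpha<1$, with arbitrarily small Lipschitz constant. In the plane, classical reflected Brownian motion in such a domain is a pathwise unique strong solution \cite{BBC,BB1}. So the hypothesis on $\Sigma$ cannot simply be removed.
\end{remark}

\section{RGSDEs in moving sets}

\subsection{Formulation}
The dimensions $n,d$ and the set $\Sigma$ are now arbitrary. Fix $p\ge2$ and a modulus $\rho$ satisfying (\ref{osg}). Write $\ff=(f,h,g)$ and $b_t(y,a)=f_t(y)+\sum_{i,j}h^{ij}_t(y)a_{ij}$. We make the following assumptions, in which inequalities hold q.s.\ for all $t$.
\begin{enumerate}
\item[(A1)] For each $y\in\R^n$, $\ff_\cdot(y)\in M^p_G$. There are a process $\beta\in M^p_G$ with $\beta\ge1$, a constant $L$ and moduli $\varpi_R$ such that $|\ff_t(y)|\le\beta_t+L|y|$ and
\[
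|\ff_t(y)-\ff_t(y')|\le\beta_t\varpi_R(|y-y'|)\qquad\text{for }|y|,|y'|\le R.
\]
\item[(A2)] Put $r=|y-y'|$, $\Delta b=b_t(y,a)-b_t(y',a)$ and $\Delta g=g_t(y)-g_t(y')$. There are constants $L_R$ such that one of the following holds for all $R$, all $|y|,|y'|\le R$ and all $a\in\Sigma$:
\begin{enumerate}
\item[(i)] $2\langle y-y',\Delta b\rangle+|\Delta g\,a^{1/2}|^2\le L_R\beta_t^2\,r\rho(r)$;
\item[(ii)] $n=1$, $(y-y')\Delta b\le L_R\beta_t^2\,r\rho(r)$ and $|\Delta g|^2\le L_R\beta^2_t\rho_1(r)$, where $\rho_1$ is continuous and positive on $(0,\infty)$ and $\int_{0+}dr/\rho_1(r)=\infty$.
\end{enumerate}
\item[(A3)] $D$ is a process of closed sets which is regular for $d_H$, and $x\in D_0$. For each $\eps>0$ there is $\Lambda$ such that, outside a set of capacity less than $\eps$, $D_t\in\DD_\Lambda(\rho)$ for all $t$.
\item[(A4)] One of the following holds:
\begin{enumerate}
\item[(i)] for some non-negative $\mathsf R\in\SG^p$, we have $\langle y,v\rangle\le0$ whenever $y\in D_t$, $|y|>\mathsf R_t$ and $v\in N_{D_t}(y)$;
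\item[(ii)] $D$ is non-random and $g$ is bounded.
\end{enumerate}
\end{enumerate}
Assumption (A4) serves only to control the size of $X$. Its first alternative holds if the sets $D_t$ are uniformly bounded, or if they are convex and contain $0$.

\begin{lemma}\label{comp}
Under (A1), if $2\le q\le p$ and $X\in M^q_G$, then $\ff(X)\in M^q_G$.
\end{lemma}
\begin{proof}
Let $R>0$ and $0<\delta\le1$. Take finitely many Lipschitz functions $\psi_i\ge0$ whose sum is at most $1$ and equals $1$ on $\{|y|\le R\}$, with $\psi_i$ supported within $\delta$ of a point $y_i$ of this ball. The process $\sum_i\psi_i(X)\ff(y_i)$ is in $M^q_G$. It differs from $\ff(X)$ by at most $\beta\varpi_{R+1}(\delta)+(\beta+L|X|)\one_{|X|>R}$. Let $\delta\to0$ and then $R\to\infty$.
\end{proof}

A \emph{solution} of (\ref{eq}) is a pair $(X,K)$ with $X\in M^2_G$ which q.s.\ solves the Skorokhod problem for $(D,Y)$. Here $Y$ is the $G$-It\^o process starting from $x$ with coefficients $\ff(X)$.

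\subsection{A priori estimates and uniqueness}
In this subsection we work under a fixed $P\in\PG$, with the augmented filtration. Constants do not depend on $P$.

\begin{proposition}\label{ui}
Assume (A3) and (A4). Consider all adapted solutions $X$ of Skorokhod problems for $(D,Y)$, where $Y$ is a $G$-It\^o process starting from $x$ whose coefficients at time $t$ are bounded by $\beta_t+L\|X\|_t$. The family of the variables $\|X\|_T^p$ is u.i.
\end{proposition}
\begin{proof}
Write $dY=\hat b\,dt+dM$, where $M$ is the martingale part.

Under (A4)(i), put $\Xi_t=|x|+\|\mathsf R\|_t+(\int_0^t\beta_s^2ds)^{1/2}$, so that $\Xi_T^p$ is u.i. Let $I_t=2\int_0^t\langle X,dY\rangle+\tr\langle M\rangle_t$. We apply It\^o's formula to $|X|^2$ from the last time before $t$ at which $|X|\le\Xi_t$. After that time $\langle X,dK\rangle\le0$, so $\|X\|_t^2\le\Xi_t^2+2\|I\|_t$. With $V_t=\int_0^t(\beta_s+L\|X\|_s)^2ds$, the BDG inequality gives
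\[
E\|I\|_\tau^p\le CE\big[\|X\|_\tau^pV_\tau^{p/2}+V_\tau^p\big]
\]
for stopping times $\tau\le T$. After localization, Young's inequality and Gronwall's lemma give $E\|X\|_\tau^{2p}\le CE\,\Xi_\tau^{2p}$. Stopping when $\Xi$ reaches $r$, we obtain
\[
P(\|X\|_T>r)\le CE\big[(1\wedge\Xi_T/r)^{2p}\big],
\]
which is trivially true if $r$ does not exceed the constant $\Xi_0$. Integrating against $pr^{p-1}dr$ over $(R,\infty)$ gives
\[
E(\|X\|_T^p-R^p)^+\le CE\big[\Xi_T^p(1\wedge\Xi_T/R)^p\big].
\]
The right side tends to $0$ uniformly in $P$.

Under (A4)(ii), $\Lambda$ is a constant. Let $\tau_0=0$. Let $\tau_{j+1}\le T$ be the first time at which one of $d_H(D_t,D_{\tau_j})$, $\int_{\tau_j}^t|\hat b|ds$ and $|M_t-M_{\tau_j}|$ reaches $\eta_0/3$. By Proposition \ref{det}(1), $X$ moves by at most $C$ on each of these intervals. The number of intervals starting before $t$ is at most $C(1+\mathcal Q+\int_0^t|\hat b|ds)$, where $\mathcal Q=\sum_j|M_{\tau_{j+1}}-M_{\tau_j}|^2$. Gronwall's lemma gives $\|X\|_T\le C(1+\mathcal Q+\int_0^T\beta\,ds)$. In this case we require of $Y$, as part of the statement, that its $dB$-coefficient obey the same bound as $g$. Burkholder's inequality then bounds every moment of $\mathcal Q$, and the result follows.
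\end{proof}

We next need a stochastic form of Bihari's inequality.

\begin{lemma}\label{bih}
Let $\kappa\ge0$ be continuous and non-decreasing. Let $V\ge0$ be a continuous semimartingale with $V_0=0$ and finite variation part $J$. Suppose that, on an event $\mathcal E$, we have $dJ\le\kappa(V)d\mu+d\nu$ for non-negative measures $\mu,\nu$ on $[0,T]$ of masses at most $N$ and $\delta>0$ respectively. Then
\[
P\big(\mathcal E\cap\{\|V\|_T\ge r\}\big)\le(N+1)\Big(\int_0^r\frac{du}{\kappa(u)+\delta}\Big)^{-1}.
\]
\end{lemma}
\begin{proof}
The function $\Phi(r)=\int_0^rdu/(\kappa(u)+\delta)$ is concave and $C^1$. So $\Phi(V)$ is at most $\int\Phi'(V)dJ$ plus a local martingale. Let $\tau$ be the minimum of $T$, the first time this integral exceeds $N+1$, and the first time $V$ reaches $r$. By Fatou's lemma, $E\Phi(V_\tau)\le N+1$. On $\mathcal E$ the integral never exceeds $N+1$, so $V_\tau=r$ on $\mathcal E\cap\{\|V\|_T\ge r\}$.
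\end{proof}

We say that an adapted pair $(X,K)$ solves (\ref{eq}) \emph{with error $e$} if the equation holds with $\ff(X)+e$ in place of $\ff(X)$.

\begin{proposition}\label{stab}
Assume (A1) and (A2). Given $r,\eps>0$ and $N\ge1$, there is $\delta>0$ with the following property. Let $(X,K)$ and $(X',K')$ solve (\ref{eq}) with errors $e$ and $e'$, and put $\bar e=|e|+|e'|$. Let $\mathcal E$ be an event on which $D_t\in\DD_N(\rho)$ for all $t$ and
\[
\|X\|_T+\|X'\|_T+|K|_T+|K'|_T+\int_0^T\beta^2dt\le N,\qquad\int_0^T\bar e^2dt\le\delta .
\]
Then $P(\mathcal E\cap\{\|X-X'\|_T\ge r\})\le\eps$.
\end{proposition}
\begin{proof}
Put $Z=X-X'$ and $d\mu=L_N\beta^2dt+2N(d|K|+d|K'|)$. On $\mathcal E$, the mass of $\mu$ is bounded in terms of $N$, and (D1) gives
\[
\langle Z,dK-dK'\rangle\le N|Z|\rho(|Z|)(d|K|+d|K'|).
\]

Under (A2)(i), take $V=|Z|^2$ and $\kappa$ as in (\ref{kappa}). It\^o's formula gives, on $\mathcal E$,
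\[
dJ\le\kappa(V)d\mu+C_N(\beta\bar e+\bar e^2)dt.
\]
The mass of the last term tends to $0$ with $\delta$. Lemma \ref{bih} and (\ref{osg}) give the claim.

Under (A2)(ii), let $0<\eta<r/2$. Following \cite{YW}, choose an even convex $C^2$ function $\psi$ with $\psi(0)=0$, such that the restriction of $\psi''$ to $(0,\infty)$ is a probability density, compactly supported in $(0,\eta)$ and bounded by $\eta/\rho_1$. Then $V=\psi(Z)$ satisfies $V\ge|Z|-\eta$, so $\rho(|Z|)\le\rho(V)+\rho(\eta)$. On $\mathcal E$,
\[
dJ\le\rho(V)d\mu+\rho(\eta)d\mu+C_N\big(\eta\beta^2+\bar e+\|\psi''\|_\infty\bar e^2\big)dt .
\]
The last two terms have arbitrarily small mass if we choose first $\eta$ and then $\delta$. We conclude by Lemma \ref{bih} with $\kappa=\rho$, at the level $r/2$.
\end{proof}

Taking $e=e'=0$ and letting $N\to\infty$, we obtain uniqueness.

\begin{theorem}\label{uniq}
Under (A1)--(A3), equation (\ref{eq}) has at most one solution.
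\end{theorem}

\subsection{Existence}
\begin{theorem}\label{main}
Let $p\ge2$ and let $\rho$ satisfy (\ref{osg}). Under (A1)--(A4), equation (\ref{eq}) has a unique solution $(X,K)$, and $X,K\in\SG^p\subset M^p_G$.
\end{theorem}
\begin{proof}
Let $[t]_m=\frac Tm\lfloor mt/T\rfloor$. Define $X^m=\Gamma(D,Y^m)$ and $K^m=X^m-Y^m$, where $Y^m$ is the $G$-It\^o process starting from $x$ with coefficients $\ff_t(X^m_{[t]_m})$.

This is done by induction over the grid. If $X^m$ is in $\SG^p$ up to one grid point, then $Y^m$ is in $\SG^p$ up to the next, by Lemmas \ref{qc} and \ref{comp}. On that interval $X^m$ is regular, by (A3), Lemma \ref{qc}(1) and Proposition \ref{det}(3). Proposition \ref{ui} applies, since the coefficients of $Y^m$ are values of $\ff$ and so inherit its bounds. It shows that $X^m\in\SG^p$ there, and also that the family $(\|X^m\|_T^p)_m$ is u.i.

Split the coefficients of $Y^m$ according to whether $\beta_t+L\|X^m\|_t$ exceeds $R$. By uniform integrability and the BDG inequality, the contribution of the large part is small under $\Eb\|\cdot\|_T^2$, uniformly in $m$, when $R$ is large. Kolmogorov's criterion applies to the bounded part. Thus, for each $\eta>0$,
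\[
\lim_{h\to0}\sup_m\Cb\Big(\sup_{|t-s|\le h}|Y^m_t-Y^m_s|>\eta\Big)=0 .
\]
By (A3) and Proposition \ref{det}(1), the variables $|K^m|_T$ are bounded in capacity, and $\sup_t|X^m_t-X^m_{[t]_m}|\to0$ in capacity.

The pair $(X^m,K^m)$ solves (\ref{eq}) with error $e^m_t=\ff_t(X^m_{[t]_m})-\ff_t(X^m_t)$. By (A1), $\int_0^T|e^m|^2dt\to0$ in capacity. Proposition \ref{stab} shows that $\|X^m-X^l\|_T\to0$ in capacity as $m,l\to\infty$. By uniform integrability, $X^m$ converges in $\SG^p$ to a process $X$.

By (A1) and uniform integrability again, $\ff(X^m_{[\cdot]_m})\to\ff(X)$ in $M^p_G$. So $Y^m$ converges in $\SG^p$ to the $G$-It\^o process $Y$ with coefficients $\ff(X)$. Along a subsequence, both $X^m$ and $Y^m$ converge uniformly in time q.s. Proposition \ref{det}(2) shows that $(X,X-Y)$ is a solution. It is unique by Theorem \ref{uniq}.
\end{proof}

\begin{corollary}\label{scalar}
Let $n=1$ and assume (A1) and (A2). Let $S$ be a regular process with $S_0\le x$ and $S^+\in\SG^p$. Then the first line of (\ref{eq}) has a unique solution with $K$ continuous and increasing, $K_0=0$, $X\ge S$ and $\int_0^T(X_t-S_t)dK_t=0$. Both $X$ and $K$ are in $\SG^p$.

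Equation (\ref{eq}) is also uniquely solvable in $\SG^p$ for $D_t=[S_t,\hat S_t]$, if $\hat S$ is regular, $x\le\hat S_0$, $\hat S^-\in\SG^p$, and q.s.\ $S_t<\hat S_t$ for all $t$.
\end{corollary}
\begin{proof}
Assumption (A4)(i) holds with $\mathsf R=S^+$ or $\mathsf R=S^+\vee\hat S^-$. For half-lines, (A3) is clear. For intervals, the variable $\xi=\min_t(\hat S_t-S_t)$ is q.c.\ and q.s.\ positive. By (\ref{mct}), $\Eb(1-j\xi)^+\to0$, which gives (A3).
\end{proof}

\begin{remark}
Regularity of the obstacle cannot be replaced by continuity of its paths and membership in $M^p_G$. Let $d=1$, $\Sigma=[\underline\sigma^2,1]$ with $\underline\sigma<1$, and $T=3$. Let $\psi\ge0$ be continuous and supported in $[0,1]$, with maximum $1$. Put $\xi=1-\langle B\rangle_1$ and $S_t=\psi((t-1)/\xi)\one_{\xi>0}$. This process is bounded and has continuous paths. It is in $M^p_G$, because it is a continuous function of $(t,\xi)$ away from $t=1$. For $x=0$ and $\ff=0$, the only candidate solution equals $\one_{\xi>0}$ on $[2,3]$. Comparing $W$ with $\sigma W$ as $\sigma\uparrow1$ shows that this variable is not q.c.
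\end{remark}

\begin{remark}
Condition (\ref{osg}) on the boundary is needed for existence in Theorem \ref{main} even with this scalar $G$-Brownian motion, which Theorem \ref{iff} does not cover. Let $\rho\le1$ violate (\ref{osg}) and let $\underline\sigma^2<a_0<1$. Take $D=\{x_2\ge-\int_0^{|x_1|}\rho\}$ and $X_t=(\langle B\rangle_t-a_0t,-t)+K_t$. Under a constant variance $a>a_0$,
\[
dX^1=(a-a_0)dt+\sgn(X^1)\rho(|X^1|)d\ell,\qquad X^2_t=\ell_t-t,
\]
where $\ell$ is Lipschitz by Proposition \ref{det}(1). Thus $X^1_t>0$ for $t>0$, and $t=\ell_t-X^2_t\le\int_0^{X^1_t}(1/\rho+\rho)$. So $\int_0^TX^1_tdt$ has a positive lower bound independent of $a$. The sign is reversed for $a<a_0$. Hence this integral is not q.c., and $X\notin M^1_G$.
\end{remark}

\subsection{Comparison principle}
\begin{theorem}
Let $(x,f,h,g,S)$ and $(x',f',h',g,S')$ satisfy the hypotheses of the first part of Corollary \ref{scalar}. Suppose that $x\le x'$, $S\le S'$, and $b_t(y,a)\le b'_t(y,a)$ for all $t$, $y$ and $a\in\Sigma$. Then the solutions satisfy $X_t\le X'_t$ for all $t$, q.s.
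\end{theorem}
\begin{proof}
Where $Z=X-X'>0$, we have $X>S$. Hence $dK-dK'\le0$ there. Also $b(X,a)-b'(X',a)\le b(X,a)-b(X',a)$. The proof of Proposition \ref{stab} therefore applies with zero errors to $V=(Z^+)^2$ under (A2)(i), and to $V=\psi(Z^+)$ under (A2)(ii). It gives $Z^+=0$ under every $P\in\PG$.
\end{proof}

\end{document}
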